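\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
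\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\title[A short proof of the stability of symmetric spaces]{A short proof of the stability of symmetric spaces of noncompact type under Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bamler's two stability theorems for the normalized Ricci flow near a symmetric space of noncompact type. If there is no real or complex hyperbolic factor, every uniformly small perturbation flows back to the symmetric metric. On real and complex hyperbolic space the same holds under a weak decay assumption.

The $L^1$-decay of the linearized flow follows from a compactness argument and an induction on the rank. The required positivity of the Einstein operator follows from two short identities for the Casimir element. In the hyperbolic cases we compare the flow with a supersolution of the scalar heat equation.
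\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Stability of symmetric spaces}
Let $(M,\ov g)$ be a complete Riemannian manifold whose universal cover $X$ is a symmetric space of noncompact type, and suppose that $\Ric_{\ov g}=\lambda\ov g$. Then $\ov g$ is a stationary solution of
\begin{equation}\label{eq:RF}
\partial_t g_t=-2\Ric_{g_t}+2\lambda g_t .
\end{equation}
We say that a solution $(g_t)_{t\ge0}$ \emph{converges to $\ov g$ in the pointed Cheeger--Gromov sense} if there are diffeomorphisms $\Psi_t$ and $\Psi_\infty$ of $M$ such that $\Psi_t^*g_t\to\ov g$ and $\Psi_t\to\Psi_\infty$ smoothly on compact sets. Our purpose is to give a simpler proof of the two main theorems of Bamler's paper \cite{Bam}. Superscripts denote real dimensions.

\begin{Theorem}\label{Thm:A}
Suppose that no irreducible factor of $X$ is homothetic to $\IH^n$ $(n\ge2)$ or $\IC\IH^{2n}$ $(n\ge1)$. There is an $\eps=\eps(X)>0$ such that for every smooth metric $g_0$ on $M$ with
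\[ (1-\eps)\ov g<g_0<(1+\eps)\ov g, \]
the flow \eqref{eq:RF} starting from $g_0$ exists for all time and converges to $\ov g$ in the pointed Cheeger--Gromov sense.
\end{Theorem}

\begin{Theorem}\label{Thm:B}
Let $M$ be $\IH^n$ $(n\ge3)$ or $\IC\IH^{2n}$ $(n\ge2)$, and let $r$ be the distance from a fixed point. There is an $\eps_1>0$, and for each $0<q<\infty$ an $\eps_2(q)>0$, such that the conclusion of Theorem \ref{Thm:A} holds for every smooth metric $g_0=\ov g+h'+h''$ with
\[ |h'|<\frac{\eps_1}{r+1},\qquad \sup_M|h''|+\Vert h''\Vert_{L^q(M)}<\eps_2(q). \]
\end{Theorem}

As in \cite{Bam}, the flow starting from $g_0$ is the one obtained from the Ricci deTurck flow. It is complete and has curvature $O(1/t)$ as $t\to0$. For uniqueness in this class, which we do not use, see \cite{Lee}.

Earlier stability results for $\IH^n$ are due to Li and Yin \cite{LY}, who assume exponential decay, and to Schn\"urer, Schulze and Simon \cite{SSS}, who assume an $L^2$-bound. Wu \cite{Wu} later studied $\IC\IH^{2n}$ by maximal regularity. The Einstein deformations of Graham and Lee \cite{GL} and Biquard \cite{Biq} show that some decay is needed on $\IH^n$ $(n\ge4)$ and $\IC\IH^{2n}$ $(n\ge2)$. We know of no proof of Theorems \ref{Thm:A} and \ref{Thm:B} other than the original one.

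\subsection{Heat kernel estimates}
The linearized Ricci deTurck flow is $\partial_th=-Lh$, where $L$ is the Einstein operator. Let $k_t$ be its heat kernel. Each set $I$ of simple roots determines a totally geodesic cross-section $X_I\subset X$ and an operator $L_I$ on it. Let $\mu_I$ be the bottom of the $L^2$-spectrum of $L_I$. We keep the plan of \cite{Bam}: the numbers $\mu_I$ control $\Vert k_t\Vert_{L^1}$, their signs can be determined algebraically, and Duhamel's formula handles the nonlinearity. The three difficult steps are carried out differently.

\emph{Decay of the heat kernel} (Theorem \ref{Thm:decay}). In \cite{Bam} this rests on the positivity of the matrix-valued kernel, nested cutoff functions on the Weyl chamber and a system of differential inequalities for mixed norms. We observe instead that, seen from far away, a spherical section is almost invariant under a horospherical group. By induction on the rank, the heat flow therefore contracts it outside a large ball. On the ball, the $L^2$-gap suffices.

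\emph{The sign of $\mu_I$} (Proposition \ref{Prop:mu}). We write $L_I=1-\Omega_I$, where $\Omega_I$ is a Casimir element. Two short identities then replace the curvature computations of \cite[section 5]{Bam}.

\emph{The hyperbolic cases} (Theorem \ref{Thm:barrier}). We show that slowly varying supersolutions of the scalar heat equation are barriers for $\partial_t+L$. A single barrier covers both $h'$ and $h''$, so the solution never has to be split into two parts. This removes the maximal function argument, the sector estimate and the interpolation of \cite[section 6]{Bam}. It also lets us deduce both theorems from one proposition.

We do not reprove the finer two-sided heat kernel asymptotics of \cite{Bam}, which are not needed for stability.

Several ingredients are classical, and we include their proofs. The expression of $L$ by the Casimir element appears in \cite{Koi2}. Lemma \ref{Lem:Kuga} is a form of Kuga's lemma \cite{MM}, \cite[Chapter II]{BW}. On $X$ itself it gives the Bochner formula used by Koiso \cite{Koi1} and Bamler, whose treatment of the exception $\IH^2$ we follow. Lemma \ref{Lem:Kostant} is a case of Kostant's formula for the Laplacian of a nilradical \cite{Kos}, and the same sum of squares is reached in \cite{Bam}. Lemma \ref{Lem:null} shortens the analysis of the nullspace in \cite{Bam}, from which we take the grading by eigenvalues and the last step. Induction over cross-sections is familiar from the work of Mazzeo and Vasy \cite{MV}, and the degeneration of conjugates of the isotropy group is familiar from the compactification theory of symmetric spaces.

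\subsection{Outline of the paper}
Sections \ref{sec:prelim} and \ref{sec:geom} collect the analytic and geometric background. The heat kernel estimates are proved in section \ref{sec:heat}, the numbers $\mu_I$ are estimated in section \ref{sec:Einstein}, and section \ref{sec:proofs} treats the nonlinear flow. By rescaling we assume throughout that $\lambda=-\frac12$. Unless stated otherwise, constants depend only on $X$ and on their indices.

\section{Analytical preliminaries}\label{sec:prelim}
\subsection{Ricci deTurck flow}
Norms, covariant derivatives and $\triangle=-\nabla^*\nabla$ refer to $\ov g$. The Ricci deTurck flow is
\[ \partial_tg=-2\Ric_g-g+\mathcal L_Yg,\qquad Y^k=g^{ab}(\Gamma^k_{ab}-\ov\Gamma{}^k_{ab}). \]
If $\Phi_t$ is the flow of $-Y$ with $\Phi_0=\mathrm{id}$, then $\Phi_t^*g_t$ solves \eqref{eq:RF}. By \cite[Lemma 2.1]{Shi}, the perturbation $h=g-\ov g$ satisfies
\begin{equation}\label{eq:DT}
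\partial_th+Lh=Q=(g^{ab}-\ov g^{ab})\nabla_a\nabla_bh+\nabla h*\nabla h+h*h .
\end{equation}
Here $*$ denotes a contraction whose coefficients depend smoothly on $h$, and $L=-\triangle-2\Rm$ is the \emph{Einstein operator}. If $h$ has an orthonormal eigenbasis $(e_a)$ with eigenvalues $\lambda_a$, then $\langle\Rm h,h\rangle=\sum_{a\ne c}\sec(e_a,e_c)\lambda_a\lambda_c$. For small $|h|$, equation \eqref{eq:DT} gives
\begin{equation}\label{eq:hsq}
\partial_t|h|^2\le g^{ab}\nabla_a\nabla_b|h|^2-\tfrac32|\nabla h|^2+C|h|^2 .
\end{equation}

\subsection{Short-time existence and derivative estimates}
We use the following standard result.

\begin{Proposition}\label{Prop:short}
For every sufficiently small $\eps_0>0$ there are $\eps_0'>0$ and $C_m<\infty$, independent of the quotient $M$ of $X$, with the following properties.
\begin{enumerate}[(a)]
\item Every smooth $h_0$ with $|h_0|\le\eps_0'$ is the initial value of a smooth solution of \eqref{eq:DT} on $M\times[0,1]$ with $|h|\le\eps_0$.
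\item Every smooth solution on $M\times[0,T]$ with $|h|\le\eps_0$ satisfies $|\nabla^mh_t|\le C_m(1+t^{-m/2})$.
\end{enumerate}
\end{Proposition}

This follows from \cite[Theorems 4.3 and 5.2]{Sim}, which build on \cite{Shi}, by the usual rescaling of the unnormalized flow. To reach time $1$ one iterates, using \eqref{eq:hsq} and the maximum principle; compare \cite[section 2]{SSS}. By (b), $|Y|\le C(1+t^{-1/2})$, so the flow $\Phi_t$ exists. We fix a small $\eps_0$ from now on.

\begin{Lemma}\label{Lem:smooth}
Let $h$ solve \eqref{eq:DT} on $X\times[0,T]$, $1\le T\le2$, with $|h|\le\eps_0$. Let $w>0$ satisfy $|\nabla w|\le w$, and suppose that $\Vert h_0\Vert_{L^2(B_1(p))}\le w(p)$ for all $p$. Then $|\nabla^mh_t|\le C_mw$ for $1\le t\le T$.
\end{Lemma}

\begin{proof}
Fix $p$ and put $\psi=e^{-Nd(p,\cdot)}$, with $N$ so large that $e^{-(N-2)d(p,\cdot)}$ is integrable. For $t>0$ we may multiply \eqref{eq:hsq} by $\psi$ and integrate by parts. This gives
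\[ \frac d{dt}\int\psi|h|^2\le\int\psi\Big(C|h||\nabla h|+\big(C\eps_0-\tfrac32\big)|\nabla h|^2+C|h|^2\Big)\le C\int\psi|h|^2 . \]
Averaging over unit balls, we obtain
\[ \Vert h_t\Vert^2_{L^2(B_1(p))}\le C\int\psi|h_0|^2\le C\int\psi w^2\le Cw(p)^2 . \]
For $t\ge\frac12$, regard \eqref{eq:DT} as a homogeneous linear system for $h$ with principal part $g^{ab}\nabla_a\nabla_b$. All derivatives of its coefficients are bounded by Proposition \ref{Prop:short}(b). The interior estimates for linear parabolic systems on $B_1(p)\times[t-\frac12,t]$ finish the proof.
\end{proof}

\subsection{Heat kernels}\label{subsec:kernels}
Consider an operator $L=-\triangle+A$ on a homogeneous Euclidean vector bundle over a symmetric space of noncompact type, where $A$ is an invariant symmetric endomorphism. Let $P_t=e^{-tL}$ have the symmetric kernel $k_t(p,p')$, and write $k_t=k_t(\cdot,o)$ for a basepoint $o$. Linear maps carry the Hilbert--Schmidt norm.

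By Kato's inequality, $|k_t|$ is at most $Ce^{Ct}$ times the scalar heat kernel, which has Gaussian bounds on finite time intervals \cite{CLY}. Hence $P_t$ acts on bounded sections, with norm at most $\Vert k_t\Vert_{L^1}\le Ce^{Ct}$. Bounded solutions of $\partial_tf=-Lf$ are determined by their initial values. If $L\ge\mu$ on $L^2$, then $k_t=P_{t-1}k_1$ gives
\begin{equation}\label{eq:L2}
\Vert k_t\Vert_{L^2}\le Ce^{-\mu t},\qquad \Vert P_tf\Vert_{L^\infty}\le Ce^{-\mu t}\Vert f\Vert_{L^2}\qquad(t\ge1).
\end{equation}

\section{The geometry of symmetric spaces}\label{sec:geom}
\subsection{The infinitesimal structure}
For the structure theory used here see \cite{Hel} and \cite[Chapters VI, VII]{Kna}. Write $X=G/K$, where $G$ is the identity component of the isometry group and $K$ fixes $o$. Let $\gf=\kf\oplus\pf$ be the Cartan decomposition, $\theta$ the Cartan involution and $B$ the Killing form. Put
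\[ x^*=-\theta x,\qquad \langle x,y\rangle=B(x^*,y). \]
Then $\ad(x^*)$ is the adjoint of $\ad x$, and $[x,y]^*=[y^*,x^*]$. For a subspace $\mathfrak s$, we write $\mathfrak s^*=\{x^*:x\in\mathfrak s\}$, and $\sum_{y\in\mathfrak s}$ denotes a sum over an orthonormal basis of $\mathfrak s$. Since $\langle x,y\rangle=\tr\big((\ad x)^*\ad y\big)$, we have
\begin{gather}
\langle[x,y],z\rangle=\langle y,[x^*,z]\rangle=\langle x,[z,y^*]\rangle,\label{eq:inv}\\
\sum_{y\in\gf}|[y,x]|^2=|x|^2,\label{eq:Cas}\\
|[x,y^*]|^2=|[x,y]|^2+\langle[x,x^*],[y,y^*]\rangle .\label{eq:Jac}
\end{gather}
The last identity holds for any two matrices, as one sees by expanding the traces.

If $x\in\pf$, then $\ad x$ is symmetric and interchanges $\kf$ and $\pf$. So each of them contributes $\frac12|x|^2$ to \eqref{eq:Cas}. The metric $B|_\pf$ has $\sec(e_a,e_c)=-|[e_a,e_c]|^2$ for orthonormal $e_a,e_c$, and thus Einstein constant $-\frac12$. It is therefore our metric $\ov g$.

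Fix a maximal abelian subspace $\af\subset\pf$, with root spaces $\gf_\alpha$ and simple roots $\Pi$. Let $\nf$ be the sum of the positive root spaces. For a unit vector $x\in\gf_\alpha$, the bracket $[x,x^*]$ is the vector $\alpha^\#\in\af$ dual to $\alpha$.

\subsection{Homogeneous vector bundles}
Let $\tau$ be an orthogonal representation of $K$ on $V$. Sections of the associated bundle are maps $f:G\to V$ with $f(\gamma\kappa)=\tau(\kappa)^{-1}f(\gamma)$ for $\kappa\in K$. Let $R(x)$ denote differentiation along the left-invariant vector field $x\in\gf$. For $x\in\pf$ this is the covariant derivative, and $R(z)f=-\tau(z)f$ for $z\in\kf$. The Casimir element $\Omega=\sum_{y\in\gf}R(y^*)R(y)$ commutes with every $R(x)$, and
\[ \Omega=\triangle+\CC,\qquad \CC=-\sum_{z\in\kf}\tau(z)^2 . \]

On $V=\pf$ we have $\CC=\frac12$. Now let $V=\Sym_2\pf$, the space of symmetric endomorphisms of $\pf$. If $h\in V$ has the orthonormal eigenbasis $(e_a)$, then
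\[ \langle\CC h,h\rangle=\sum_{z\in\kf}|[\ad z,h]|^2=\sum_{a,c}(\lambda_a-\lambda_c)^2|[e_a,e_c]|^2=|h|^2+2\langle\Rm h,h\rangle . \]
So the Einstein operator is
\begin{equation}\label{eq:L}
L=-\triangle+1-\CC=1-\Omega .
\end{equation}
For any other $V$, we take \eqref{eq:L} as the definition of $L$.

\subsection{Cross-sections}
Let $I\subset\Pi$. Let $\af_I\subset\af$ be the common kernel of the roots in $I$, and let $\lf_I$ be the centralizer of $\af_I$. Let $\gf_I$ be the orthogonal complement of $\af_I$ in $\lf_I$, and let $\nf_I$ be the sum of the positive root spaces not contained in $\lf_I$. Then $\lf_I$ normalizes $\nf_I$, and we have orthogonal splittings
\[ \gf=\nf_I^*\oplus\lf_I\oplus\nf_I,\qquad \lf_I=\gf_I\oplus\af_I,\qquad \gf_I=\kf_I\oplus\pf_I , \]
with $\kf_I\subset\kf$ and $\pf_I\subset\pf$. Let $G_I$ and $K_I$ be the connected subgroups with Lie algebras $\gf_I$ and $\kf_I$. The \emph{cross-section} $X_I=G_I/K_I$ is a symmetric space of noncompact type with simple roots $I$. In particular $X_\Pi=X$, while $X_\emptyset$ is a point and $\kf_\emptyset$ is the centralizer of $\af$ in $\kf$.

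Restricting $\tau$ to $K_I$ gives a bundle over $X_I$. Define $\Omega_I$ and $\CC_I$ as above, with sums over $\gf_I$ and $\kf_I$. The inner product is still that of $\gf$. Put
\[ L_I=1-\Omega_I=-\triangle+1-\CC_I , \]
and let $\mu_I$ be the bottom of the spectrum of $L_I$ on $L^2(X_I)$. Thus $\mu_\emptyset$ is the least eigenvalue of $1-\CC_\emptyset$ on $V$.

\begin{Lemma}\label{Lem:horo}
Let $\alpha\in I$ and $J=I\setminus\{\alpha\}$. Put $\uf=\nf_J\cap\gf_I$ and $U_\alpha=\exp\uf$, and let $H$ be a unit vector spanning $\af_J\cap\gf_I$. To a smooth section $f$ over $X_I$ which is left $U_\alpha$-invariant, associate the section
\[ F(s,\gamma)=f(\exp(sH)\gamma),\qquad s\in\IR,\ \gamma\in G_J, \]
over $\IR\times X_J$. Then $\sup|F|=\sup|f|$, and $L_If$ corresponds to $(L_J-\partial_s^2+c_0\partial_s)F$ for a constant $c_0$.
\end{Lemma}

\begin{proof}
The Iwasawa decomposition gives $G_I=U_\alpha\exp(\IR H)G_JK_I$, and hence the first claim. Let $(x_i)$ be an orthonormal basis of $\uf$ consisting of root vectors. Since $\gf_I=\uf^*\oplus\gf_J\oplus\IR H\oplus\uf$,
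\[ \Omega_I=\Omega_J+R(H)^2-\sum_iR([x_i,x_i^*])+2\sum_iR(x_i)R(x_i^*). \]
The vector $\sum_i[x_i,x_i^*]$ lies in $\af\cap\gf_I$, and its inner product with $y\in\af\cap\gf_J$ is $\tr(\ad y|_\uf)$. This trace vanishes, because $y$ is a sum of commutators in $\gf_J$. So the vector equals $c_0H$. The last sum vanishes on $\exp(\IR H)G_J$, because this group normalizes $U_\alpha$ and $R(x_i^*)f$ is left $U_\alpha$-invariant. Finally, $H$ commutes with $G_J$.
\end{proof}

\section{The heat kernel in homogeneous vector bundles}\label{sec:heat}
\subsection{Statement of the results}
In this section $V$ is arbitrary, and constants may depend on it. Let $k_t$ be the heat kernel of $L=1-\Omega$.

\begin{Theorem}\label{Thm:decay}
If $\mu_I>0$ for all $I\subset\Pi$, then there are $c>0$ and $C<\infty$ such that $\Vert k_t\Vert_{L^1(X)}\le Ce^{-ct}$ for all $t>0$.
\end{Theorem}

\begin{Definition}
Let $W$ be a positive $C^2$-function on $X\times[0,\infty)$. We call $W$ \emph{$\eta$-slow} if $|\nabla W|+|\partial_tW|\le\eta W$. We call it a \emph{$\Lambda$-barrier} if
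\[ \int_X|k_{t-s}(p,p')|\,W_s(p')\,dp'\le\Lambda W_t(p)\qquad\text{for all } p\in X,\ 0\le s<t. \]
\end{Definition}

\begin{Theorem}\label{Thm:barrier}
Let $X$ have rank $1$, and suppose that $\mu_\emptyset\ge0$ and $\mu_\Pi>0$. There are $\eta\in(0,1]$ and $\Lambda<\infty$ such that every $\eta$-slow $W$ with $\partial_tW\ge\triangle W$ is a $\Lambda$-barrier.
\end{Theorem}

Both proofs use the symmetry of the kernel. A map $f:G_I\to\End V$ is a \emph{spherical section} if
\begin{equation}\label{eq:sph}
f(\kappa'\gamma\kappa)=\tau(\kappa)^{-1}f(\gamma)\tau(\kappa')^{-1}\qquad(\kappa,\kappa'\in K_I).
\end{equation}
The operator $e^{-tL_I}$ acts on each column of $f$ and preserves this condition. Its kernel centered at $o$ is spherical.

\subsection{The general rank case}
\begin{proof}[Proof of Theorem \ref{Thm:decay}]
We show by induction on $|I|$ that the heat kernel $k^I_t$ of $L_I$ decays exponentially in $L^1(X_I)$. For $I=\emptyset$ this is the hypothesis $\mu_\emptyset>0$. Let $I\ne\emptyset$ and $P_t=e^{-tL_I}$.

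\emph{Step 1: invariant sections.} Let $\alpha\in I$ and $J=I\setminus\{\alpha\}$. If $f$ is bounded and $U_\alpha$-invariant, then $P_tf$ is smooth and $U_\alpha$-invariant for $t>0$. By Lemma \ref{Lem:horo} it corresponds to a solution of
\[ \partial_tF=(\partial_s^2-c_0\partial_s-L_J)F . \]
The solution operator of this equation is the product of $e^{-tL_J}$ and a convolution in $s$ with a probability measure. Starting at time $1$, we get $\Vert P_tf\Vert_\infty\le C\Vert k^J_{t-1}\Vert_{L^1}\Vert f\Vert_\infty$ for $t>1$. By induction we can fix $T>1$ such that, for every $\alpha\in I$,
\begin{equation}\label{eq:quarter}
\Vert P_Tf\Vert_\infty\le\tfrac14\Vert f\Vert_\infty\qquad\text{whenever $f$ is $U_\alpha$-invariant.}
\end{equation}

\emph{Step 2: spherical sections far from $o$.} We claim that there is a radius $r_0$ such that
\begin{equation}\label{eq:half}
|P_Tf|\le\tfrac12\Vert f\Vert_\infty\quad\text{outside $B_{r_0}(o)$, for all bounded spherical $f$.}
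\end{equation}
Otherwise there are spherical $f_j$ with $\Vert f_j\Vert_\infty\le1$, and points tending to infinity at which $|P_Tf_j|>\frac12$. Since $|P_Tf_j|$ is $K_I$-invariant, we may take these points to be $a_jo$, where $a_j=\exp(-H_j)$, $H_j\in\af\cap\gf_I$, and $\beta(H_j)\ge0$ for all $\beta\in I$. After passing to a subsequence, $\alpha(H_j)\to\infty$ for some $\alpha\in I$, and the translates $\tilde f_j(\gamma)=f_j(a_j\gamma)$ converge weak-$*$ in $L^\infty$ to a section $f$ with $\Vert f\Vert_\infty\le1$. As $k^I_T$ is integrable, $|P_Tf|(o)\ge\frac12$.

Let $x\in\gf_\beta$ be a root vector in the Lie algebra of $U_\alpha$. Then $\beta(H_j)\ge\alpha(H_j)\to\infty$. The vectors $z_j=e^{-\beta(H_j)}(x-x^*)\in\kf_I$ satisfy
\[ z_j\longrightarrow0,\qquad \Ad(a_j^{-1})z_j=x-e^{-2\beta(H_j)}x^*\longrightarrow x . \]
Put $u_j=a_j^{-1}\exp(z_j)a_j$. By \eqref{eq:sph},
\[ \tilde f_j(u_j\gamma)=\tilde f_j(\gamma)\,\tau(\exp z_j)^{-1}. \]
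Integrating against a compactly supported continuous function and letting $j\to\infty$, we find that $f$ is invariant under $\exp x$. Such elements generate $U_\alpha$. This contradicts \eqref{eq:quarter} and proves the claim.

\emph{Step 3: iteration.} Let $N(t)$ be the norm of $P_t$ on bounded spherical sections, and let $\chi$ be the indicator function of $B_{r_0}(o)$. For $j\ge1$ write
\[ P_{(j+1)T}f=P_{jT}(\chi P_Tf)+P_{jT}\big((1-\chi)P_Tf\big). \]
We estimate the first term by \eqref{eq:L2} and the second by \eqref{eq:half}, and obtain
\[ N((j+1)T)\le Ce^{-\mu_IjT}+\tfrac12N(jT). \]
Hence $N(t)$ decays exponentially. The section $f=k^I_t/|k^I_t|$, set equal to $0$ where $k^I_t=0$, is spherical, and $\tr(P_tf)(o)=\Vert k^I_t\Vert_{L^1}$. So $\Vert k^I_t\Vert_{L^1}\le CN(t)$.
\end{proof}

\subsection{The rank 1 case}
Let $H\in\af$ be the unit vector on which the positive roots are positive. Let $(x_i)$ be an orthonormal basis of $\nf$ with $[H,x_i]=\alpha_ix_i$. For $p\in X$ put $r=d(p,\cdot)$ and $\varrho_p=\sqrt{1+r^2}$. Then $|\nabla\varrho_p|\le1$ and $|\nabla^2\varrho_p|\le C$. Since $\triangle r=\sum_i\alpha_i\coth(\alpha_ir)$, there is a $b\in(0,1]$ such that
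\begin{equation}\label{eq:rho}
\triangle\varrho_p\ge2b,\qquad\text{and hence}\qquad \triangle e^{-\delta\varrho_p}\le-\delta b\,e^{-\delta\varrho_p}\quad\text{for } 0<\delta\le b .
\end{equation}
Write $\varrho=\varrho_o$.

\begin{Lemma}\label{Lem:Kato}
If $\mu_\emptyset\ge0$, then there are $\delta\in(0,b]$ and $C_0<\infty$ such that
\[ (\partial_t-\triangle)|k_t|\le C_0e^{-2\delta\varrho}|k_t| \]
in the sense of distributions on $X\times(0,\infty)$.
\end{Lemma}

\begin{proof}
Take $\delta=\min\{b,\frac12\min_i\alpha_i\}$. Let $k=k_t$ and $u=(|k|^2+\sigma)^{1/2}$ with $\sigma>0$. Then
\[ u\,(\partial_t-\triangle)u=|\nabla u|^2-|\nabla k|^2-\langle(1-\CC)k,k\rangle\le C|k|^2 . \]
This suffices on $B_1(o)$. By symmetry it remains to consider the points $a=\exp(rH)$ with $r\ge1$.

Put $z_i=(x_i-x_i^*)/\sqrt2\in\kf$ and $e_i=(x_i+x_i^*)/\sqrt2\in\pf$. Then $\Ad(a^{-1})z_i=\cosh(\alpha_ir)z_i-\sinh(\alpha_ir)e_i$. Differentiating \eqref{eq:sph} therefore gives, at $a$,
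\[ R(e_i)k=\frac{k\,\tau(z_i)-\cosh(\alpha_ir)\,\tau(z_i)k}{\sinh(\alpha_ir)}=-\tau(z_i)k+O(e^{-2\delta r}|k|). \]
Since $u$ is radial, $|\nabla u|\le|R(H)k|$. Also $\CC=\CC_\emptyset-\sum_i\tau(z_i)^2$. Hence
\begin{align*}
u\,(\partial_t-\triangle)u&\le-\sum_i|\tau(z_i)k|^2-\langle(1-\CC)k,k\rangle+Ce^{-2\delta r}|k|^2\\
&=-\langle(1-\CC_\emptyset)k,k\rangle+Ce^{-2\delta r}|k|^2\le Ce^{-2\delta r}|k|^2 .
\end{align*}
Divide by $u$ and let $\sigma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:barrier}]
Let $\eta=\min\{b/4,\mu_\Pi/2\}$. The hypotheses on $W$ are invariant under isometries and forward time translations. So it suffices to bound $\int|k_t|W_0$ by $\Lambda W_t(o)$.

For $0\le s\le t$ put $w_s=W_{t-s}$. Then $(\partial_s+\triangle)w\le0$ and $w_s\le e^{\eta(\varrho+s)}W_t(o)$. For $\phi=1+e^{-\delta\varrho}$, inequality \eqref{eq:rho} gives
\[ \big(\partial_s+\triangle+C_0e^{-2\delta\varrho}\big)(\phi w)\le\big(-\delta b+2\delta\eta+2C_0e^{-\delta\varrho}\big)e^{-\delta\varrho}w . \]
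The right side is negative outside a fixed ball $B_{r_0}(o)$. Test Lemma \ref{Lem:Kato} against $\phi w$, which is permitted by the Gaussian decay of $k_s$. Using \eqref{eq:L2} for $s\ge1$ and the $L^1$-bound for $s\le1$, we get
\[ \frac d{ds}\int_X|k_s|\,\phi w_s\le C\int_{B_{r_0}(o)}|k_s|\,w_s\le Ce^{-(\mu_\Pi-\eta)s}\,W_t(o). \]
For small $s$ the integral on the left is at most $CW_t(o)$, again by the Gaussian bound. Integration over $(0,t]$ proves the theorem.
\end{proof}

\section{Analysis of the Einstein operator}\label{sec:Einstein}
\subsection{Introduction}
From now on $V=\Sym_2\pf$.

\begin{Proposition}\label{Prop:mu}
The numbers $\mu_I$ have the following signs.
\begin{enumerate}[(i)]
\item $\mu_\emptyset\ge0$.
\item If $X$ has no factor homothetic to $\IH^2$, then $\mu_I>0$ for all $I\ne\emptyset$.
\item If $X$ has no real or complex hyperbolic factor, then $\mu_\emptyset>0$.
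\end{enumerate}
\end{Proposition}

The map $x\mapsto(x+x^*)/\sqrt2$ on $\nf_I$ identifies $\pf$, as an orthogonal representation of $K_I$, with $\pf_I\oplus\af_I\oplus\nf_I$. So $V$ is the sum of the four representations
\begin{align*}
V_1&=\Sym_2\pf_I,& V_2&=\Hom(\pf_I,\af_I\oplus\nf_I),\\
V_3&=\Sym_2\af_I\oplus\Hom(\af_I,\nf_I),& V_4&=\Sym_2\nf_I .
\end{align*}
The operator $L_I=-\triangle+1-\CC_I$ is determined by the representation of $K_I$, so we can treat the summands separately. The first two lie in $\Hom(\pf_I,\gf)$ and are handled by Lemma \ref{Lem:Kuga}. The third is immediate, and the fourth is handled by Lemmas \ref{Lem:Kostant} and \ref{Lem:null}.

\subsection{A Bochner formula}
Let $(e_a)$ be an orthonormal basis of $\pf_I$. For $\omega\in\Hom(\pf_I,\gf)$ write $\omega_a=\omega(e_a)$ and
\[ \mathcal A(\omega)=\sum_{y\in\gf_I^\perp}\sum_a|[y,\omega_a]|^2+\frac12\sum_{a,c}\big|[e_a,\omega_c]-[e_c,\omega_a]\big|^2 . \]
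This does not depend on the basis. We write $(\cdot,\cdot)$ and $\Vert\cdot\Vert$ for the inner product and norm of $L^2(G_I)$, normalized to agree with those of $L^2(X_I)$.

\begin{Lemma}\label{Lem:Kuga}
Every smooth compactly supported section $\omega$ of the bundle with fiber $\Hom(\pf_I,\gf)$ satisfies $(L_I\omega,\omega)\ge\int_{X_I}\mathcal A(\omega)$.
\end{Lemma}

\begin{proof}
The algebra $\gf_I$ acts on $\gf$-valued functions on $G_I$ in two ways: by $\pi=R$, and by $\pi=\ad$ on the values. For each of them put
\[ S_\pi=\frac12\sum_{a,c}\Vert\pi(e_a)\omega_c-\pi(e_c)\omega_a\Vert^2+\Big\Vert\sum_a\pi(e_a)\omega_a\Big\Vert^2 . \]
The operators $R(e_a)$ are skew and the operators $\ad e_a$ are symmetric. So, with the upper sign for $R$,
\[ S_\pi=\sum_{a,c}\Vert\pi(e_a)\omega_c\Vert^2\mp\sum_{a,c}\big(\pi([e_a,e_c])\omega_c,\omega_a\big). \]
For $z\in\kf_I$ write $\ell_z\omega=\ad z\circ\omega$ and $r_z\omega=\omega\circ\ad z$. By \eqref{eq:inv} we have $[e_a,e_c]=-\sum_{z\in\kf_I}\langle[z,e_a],e_c\rangle z$. Since $\pi(z)$ is skew, the last sum in $S_\pi$ equals $\sum_{z\in\kf_I}(r_z\omega,\pi(z)\omega)$. Now $R(z)\omega=-\tau(z)\omega=(r_z-\ell_z)\omega$. Adding the two formulas therefore gives
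\begin{align*}
S_R+S_{\ad}&=\Vert\nabla\omega\Vert^2+\sum_a\Vert\ad e_a\circ\omega\Vert^2+\sum_{z\in\kf_I}\big(2(r_z\omega,\ell_z\omega)-\Vert r_z\omega\Vert^2\big)\\
&=\Vert\nabla\omega\Vert^2-(\CC_I\omega,\omega)+\sum_{y\in\gf_I}\Vert\ad y\circ\omega\Vert^2\\
&=(L_I\omega,\omega)-\sum_{y\in\gf_I^\perp}\Vert\ad y\circ\omega\Vert^2 .
\end{align*}
The last step uses \eqref{eq:Cas}. Discard $S_R$ and the second term of $S_{\ad}$.
\end{proof}

\subsection{The Einstein operator on $\Sym_2\nf_I$}
\begin{Lemma}\label{Lem:Kostant}
Let $h$ be a symmetric endomorphism of $\nf_I$, and let $(x_i)$ be an orthonormal basis of $\nf_I$. Then
\[ \langle(1-\CC_I)h,h\rangle\ge\sum_{y\in\af}|[\ad y,h]|^2+\sum_{i,j}\big|h[x_i,x_j]-[hx_i,x_j]-[x_i,hx_j]\big|^2 . \]
\end{Lemma}

\begin{proof}
We may assume that $hx_i=\lambda_ix_i$. Put
\[ s_{ijk}=\langle[x_i,x_j],x_k\rangle^2=s_{jik},\qquad b_{ij}=\sum_{y\in\lf_I}\langle[y,x_j],x_i\rangle^2=b_{ji}. \]
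Decomposing $[x_i,x_j^*]$ according to $\gf=\lf_I\oplus\nf_I\oplus\nf_I^*$ and using \eqref{eq:inv}, we get
\begin{equation}\label{eq:mixed}
|[x_i,x_j^*]|^2=b_{ij}+\sum_k(s_{jki}+s_{ikj}).
\end{equation}
So \eqref{eq:Cas} for $x=x_i$ reads $1=2\sum_jb_{ij}+\sum_{j,k}(2s_{ijk}+s_{jki})$. Multiply by $\lambda_i^2$ and sum:
\[ |h|^2=\sum_{i,j}(\lambda_i^2+\lambda_j^2)b_{ij}+\sum_{i,j,k}(\lambda_i^2+\lambda_j^2+\lambda_k^2)s_{ijk}. \]
Next insert \eqref{eq:mixed} into \eqref{eq:Jac}, multiply by $\lambda_i\lambda_j$ and sum:
\[ \sum_{i,j}\lambda_i\lambda_jb_{ij}=\Big|\sum_i\lambda_i[x_i,x_i^*]\Big|^2+\sum_{i,j,k}(\lambda_i\lambda_j-\lambda_i\lambda_k-\lambda_j\lambda_k)s_{ijk}. \]
Together these identities give
\[ |h|^2=\sum_{i,j}(\lambda_i-\lambda_j)^2b_{ij}+2\Big|\sum_i\lambda_i[x_i,x_i^*]\Big|^2+\sum_{i,j,k}(\lambda_i+\lambda_j-\lambda_k)^2s_{ijk}. \]
The first sum is $\sum_{y\in\lf_I}|[\ad y,h]|^2$, which is at least $\langle\CC_Ih,h\rangle+\sum_{y\in\af}|[\ad y,h]|^2$. The last sum is the last term in the lemma.
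\end{proof}

\subsection{Analysis of the nullspace}
\begin{Lemma}\label{Lem:null}
Let $X$ be irreducible and neither real nor complex hyperbolic. If a symmetric derivation $h$ of $\nf$ preserves each root space, then it is a scalar on each root space.
\end{Lemma}

\begin{proof}
Extend $h$ to $\nf^*$ by $h(x^*)=-(hx)^*$. Then $h$ is a derivation of $\nf^*$, and it is skew with respect to $B$ on $\nf\oplus\nf^*$. We claim that
\begin{equation}\label{eq:der}
h[u,v]=[hu,v]+[u,hv]\qquad\text{for } u\in\gf_\beta,\ v\in\gf_\gamma,
\end{equation}
whenever $\beta$, $\gamma$ and $\beta+\gamma$ are nonzero. Indeed, \eqref{eq:der} says that
\[ B([hu,v],w)+B([u,hv],w)+B([u,v],hw)=0\qquad\text{for } w\in\gf_{-\beta-\gamma}. \]
This expression is alternating in $u,v,w$, and two of these vectors lie both in $\nf$ or both in $\nf^*$. The claim follows.

Suppose that some positive root space $\gf_\alpha$ contains orthonormal eigenvectors $x,y$ with different eigenvalues $\lambda_x,\lambda_y$. The vector $z=[x,y^*]$ centralizes $\af$ and is orthogonal to it, so $z\in\kf_\emptyset$. By \eqref{eq:Jac}, $|z|\ge|\alpha^\#|>0$. For a root $\beta\ne\pm\alpha$, equation \eqref{eq:der} shows that $\ad z=[\ad x,\ad y^*]$ shifts the eigenvalues of $h$ on $\gf_\beta$ by $\lambda_x-\lambda_y\ne0$. So $\ad z$ is nilpotent on $\gf_\beta$. Being skew, it vanishes there.

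The sum of the root spaces $\gf_\beta$ with $\beta\notin\IZ\alpha$ is normalized by every $\gf_{j\alpha}$, $j\in\IZ$. Hence it generates an ideal, and $z$ centralizes this ideal. As $\gf$ is simple, the ideal is zero. So every root is an integer multiple of $\alpha$. That is, $X$ has rank $1$ and $\nf=\gf_\alpha\oplus\gf_{2\alpha}$. Since $\alpha$ is not an integer multiple of $2\alpha$, the same argument shows that $h$ is a scalar $\nu$ on $\gf_{2\alpha}$.

By the classification in rank $1$, $X$ is a hyperbolic space over the quaternions or octonions $\IK$. Up to scaling, $\gf_\alpha=\IK^m$, $\gf_{2\alpha}=\im\IK$ and $[u,v]=\im\sum_i\ov u_iv_i$; see \cite[\S19]{Mos}. For $w\in\im\IK$, the map $J_w$ defined by $\langle J_wu,v\rangle=\langle w,[u,v]\rangle$ is then a fixed multiple of right multiplication by $w$. The derivation property says that $h-\nu/2$ anticommutes with each $J_w$ on $\gf_\alpha$. But the composition of the multiplications by the three, respectively seven, imaginary units is $\pm1$. So $h-\nu/2$ anticommutes with the identity and vanishes on $\gf_\alpha$. This contradicts $\lambda_x\ne\lambda_y$.
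\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Proposition \ref{Prop:mu}]
We go through the four summands. For $I=\emptyset$, only $V_3$ and $V_4$ occur.

\emph{The summand $V_1$.} By Lemma \ref{Lem:Kuga} it suffices to show that $\mathcal A$ is positive definite on $V_1$ if $X$ has no $\IH^2$-factor. Suppose that $\mathcal A(h)=0$ and $h\ne0$. Extend $h$ by zero to $\pf$, and extend an eigenbasis in $\pf_I$ to an orthonormal basis $(e_a)$ of $\pf$. The vanishing of both terms of $\mathcal A(h)$ gives
\[ (\lambda_a+\lambda_c)[e_a,e_c]=0\qquad\text{for all } a,c. \]
Let $\nu\ne0$ be an eigenvalue and $\pf_\pm=\ker(h\mp\nu)$. Both spaces are abelian, and $\pf'=\pf_+\oplus\pf_-$ commutes with its orthogonal complement in $\pf$. By \eqref{eq:inv}, $\pf'$ is $\kf$-invariant. So it is tangent to a factor of $X$ whose dimension is at most twice its rank. In this factor all positive roots must be simple and of multiplicity $1$. They are then pairwise orthogonal, so the factor is a product of hyperbolic planes.

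\emph{The summand $V_2$.} No nonzero element of $\af_I\oplus\nf_I$ commutes with both $\af_I$ and $\nf_I$, and these two spaces lie in $\gf_I^\perp$. So the first term of $\mathcal A$ is positive definite on $V_2$, and Lemma \ref{Lem:Kuga} applies.

\emph{The summand $V_3$.} Since $K_I$ fixes $\af_I$, this is a sum of subrepresentations of $\pf$. Hence $\CC_I\le\frac12$ and $L_I\ge\frac12$.

\emph{The summand $V_4$.} Lemma \ref{Lem:Kostant} gives $L_I\ge-\triangle\ge0$, which completes the proof of (i). If $I\ne\emptyset$, then the scalar Laplacian of the noncompact type space $X_I$ has a spectral gap. By Kato's inequality so does $-\triangle$ on sections, which completes the proof of (ii).

For (iii), let $h\in\Sym_2\nf$ satisfy $\CC_\emptyset h=h$. By Lemma \ref{Lem:Kostant}, $h$ is a derivation which preserves each root space. Apply Lemma \ref{Lem:null} to each irreducible factor. It shows that $h$ is a scalar on each root space, so $h$ commutes with $\kf_\emptyset$. Therefore $h=\CC_\emptyset h=0$.
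\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}
\subsection{A stability criterion}
We construct the flow on $M$ and estimate its lift to $X$, which we also call $h$.

\begin{Proposition}\label{Prop:crit}
For every $\Lambda\ge1$ there is an $\eps_*=\eps_*(X,\Lambda)>0$ with the following property. Let $W$ be $1$-slow, and let $W$ and $W^2$ be $\Lambda$-barriers. Suppose that $g_0=\ov g+h_0$ is smooth and that, for all $p\in X$ and $t\ge0$,
\[ |h_0|\le\eps_*,\qquad \Vert h_0\Vert_{L^2(B_1(p))}\le W_0(p),\qquad W_t\le\frac{\eps_*}{1+t}. \]
Then the flow \eqref{eq:RF} starting from $g_0$ exists for all time and converges to $\ov g$ in the pointed Cheeger--Gromov sense.
\end{Proposition}

\begin{proof}
\emph{Long-time existence.} By Proposition \ref{Prop:short} and Lemma \ref{Lem:smooth}, there is a solution of \eqref{eq:DT} on $[0,1]$ with $|h|\le\eps_0$ and $|h_1|\le A_0W_1$, where $A_0=A_0(X)\ge1$. Put $A=2\Lambda A_0$.

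Suppose that the solution has been constructed on $[0,j]$, with $|h|\le\eps_0$ and $|h_i|\le AW_i$ for $i=1,\dots,j$. If $A\eps_*\le\eps_0'$, we can extend it to $[0,j+1]$ with $|h|\le\eps_0$. Apply Lemma \ref{Lem:smooth} on the intervals $[i,i+2]$ for $0\le i\le j-1$. Since $W$ is $1$-slow, this gives
\begin{equation}\label{eq:bound}
|\nabla^mh_s|\le C_mAW_s\qquad(1\le s\le j+1).
\end{equation}
In particular $|Q_s|\le CA^2W_s^2$. For $t=j+1$, Duhamel's formula
\[ h_t=P_{t-1}h_1+\int_1^tP_{t-s}Q_s\,ds \]
and the two barrier properties yield
\[ |h_t|\le\Lambda A_0W_t+C\Lambda A^2\,tW_t^2\le\big(\tfrac12+C\Lambda A\eps_*\big)AW_t . \]
This is at most $AW_t$ if $\eps_*$ is small. By induction the solution exists for all time and \eqref{eq:bound} holds for all $s\ge1$. In particular $h_t\to0$ uniformly with all derivatives.

\emph{Convergence of the diffeomorphisms.} In this step constants may depend on $\Lambda$. We have
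\[ Y=\DD h+h*\nabla h,\qquad \DD h=\sum_a(\nabla_{e_a}h)e_a-\tfrac12\nabla\tr h . \]
The operator $\DD$ is a combination of the $R(e_a)$ with constant coefficients, so it commutes with $\Omega$. On vector fields $1-\Omega=-\triangle+\frac12$. Hence
\[ \big(\partial_t-\triangle+\tfrac12\big)\DD h=\DD Q . \]
By \eqref{eq:bound}, $\DD Q$ and all its derivatives are $O(t^{-2})$, uniformly in space. The maximum principle gives $|\DD h|\le Ct^{-2}$, and interior estimates give the same rate for the derivatives. Thus $\int_1^\infty\Vert Y_t\Vert_{C^m}\,dt<\infty$ for every $m$.

It follows that $\Phi_t$ and $\Psi_t=\Phi_t^{-1}$ converge smoothly on compact sets to mutually inverse diffeomorphisms. The pullback under $\Psi_t$ of the Ricci flow $\Phi_t^*(\ov g+h_t)$ is $\ov g+h_t$, which tends to $\ov g$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:A}}
By Proposition \ref{Prop:mu} and Theorem \ref{Thm:decay}, there are $c\in(0,1]$ and $\Lambda\ge1$ with $\Vert k_t\Vert_{L^1}\le\Lambda e^{-ct}$. Let $W_t=C\eps e^{-ct/2}$. Then $W$ is $1$-slow, and $W$ and $W^2$ are $\Lambda$-barriers. For a suitable $C=C(X)$ we have $\Vert h_0\Vert_{L^2(B_1(p))}\le W_0$. If $\eps$ is small, Proposition \ref{Prop:crit} applies. \qed

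\subsection{Proof of Theorem \ref{Thm:B}}
We may assume $q\ge2$, because for $q<2$ the hypothesis implies $\Vert h''\Vert_{L^2}\le\eps_2$. By Proposition \ref{Prop:mu}(i) and (ii), Theorem \ref{Thm:barrier} applies. Let $\eta$ and $\Lambda\ge1$ be its constants, and let $\mathcal S$ be the class of $\eta$-slow functions with $\partial_tW\ge\triangle W$. This class is closed under sums and positive multiples. By concavity it is also closed under powers with exponent in $(0,1]$.

Take $o$ to be the point from which $r$ is measured. We need one element of $\mathcal S$ for each part of the perturbation. First let $\xi=a+\varrho+bt$ with $a=\max\{3/b,4/\eta\}$. Then $\xi^{-2}$ is $\eta$-slow, and by \eqref{eq:rho}
\[ (\partial_t-\triangle)\xi^{-2}\ge2\xi^{-3}(b-3/a)\ge0 . \]
So $\xi^{-2}\in\mathcal S$. Next let $\delta=\min\{b,\eta/2\}$ and
\[ v_t(p)=e^{-\delta bt}\int_Xe^{-\delta\varrho_{p'}(p)}|h''|^q(p')\,dp'\le e^{-\delta bt}\eps_2^q . \]
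By \eqref{eq:rho}, either $v=0$ or $v\in\mathcal S$. Define
\[ W=C_*\big(\eps_1^2\,\xi^{-2}+v^{2/q}\big)^{1/2}. \]
Both $W^2$ and $W$ belong to $\mathcal S$, so both are $\Lambda$-barriers.

The bound on $h'$ and H\"older's inequality give
\[ \Vert h'\Vert_{L^2(B_1(p))}\le\frac{C\eps_1}{\xi(p,0)},\qquad \Vert h''\Vert_{L^2(B_1(p))}\le Cv_0(p)^{1/q}, \]
with $C$ independent of $q$. So for a suitable $C_*=C_*(X)$, the perturbation $h_0=h'+h''$ satisfies $\Vert h_0\Vert_{L^2(B_1(p))}\le W_0(p)$. Finally,
\[ |h_0|\le\eps_1+\eps_2,\qquad W_t\le C_*\Big(\frac{\eps_1}{a+bt}+\eps_2e^{-\delta bt/q}\Big)\le\frac{C(\eps_1+q\eps_2)}{1+t}. \]
Choose $\eps_1$ small, depending only on $X$, and put $\eps_2(q)=\eps_1/q$. Then Proposition \ref{Prop:crit} applies. \qed

\end{document}
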